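\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\psl}{\mathrm{PSL}(2,\mathbb{C})}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\title{On the existence of parabolic representations of knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cho, Kim, Kim and Yoon conjecture that every non-trivial knot group has a non-abelian boundary-parabolic $\psl$-representation. Equivalently, the Hikami--Inoue equations detect the unknot. We prove this for every knot whose exterior has no closed or meridional essential surface of negative Euler characteristic. We also show that a minimal counterexample would have only hyperbolic JSJ pieces, and a JSJ torus with small cusps on both sides. The second result follows from a gluing theorem with universal constants: if cusped hyperbolic $3$-manifolds are glued along tori whose cusp shapes are thin or far apart, then the union has a boundary-parabolic representation whose volume is close to the sum of the volumes of the pieces. The conjecture itself remains open.
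\end{abstract}

\section{Introduction}

Let $K\subset S^3$ be a knot with exterior $E(K)$. To a braid presentation of $K$, Hikami and Inoue \cite{HI} associated a system of equations whose non-degenerate solutions induce boundary-parabolic representations $\pi_1(E(K))\to\psl$. Cho, Yoon and Zickert \cite{CYZ} proved that every non-trivial boundary-parabolic representation is induced by a solution, possibly after a kink is added to the braid. What is left is to decide whether there is a non-abelian representation to be found.

\begin{defn}[Riley \cite{Ri}]
A representation $\pi_1(E(K))\to\psl$ is \emph{parabolic} if it has non-abelian image and sends a meridian to a parabolic element.
\end{defn}

\begin{conj}[{\cite[Conjecture 1, first part]{CKKY}}]\label{conj}
Every non-trivial knot has a parabolic representation.
\end{conj}

The conjecture holds for hyperbolic knots and for torus knots, so it concerns satellite knots. Here the complete structures on the hyperbolic pieces are of no direct use. The two cusp shapes at a JSJ torus lie in opposite half-planes, so the two holonomies never agree on that torus. Kronheimer and Mrowka \cite{KM} proved that irreducible representations exist, and Dunfield--Garoufalidis \cite{DG} and Boyer--Zhang \cite{BZ} deduced that there is a curve of them. The difficulty is that the curve may go to infinity as the meridian becomes parabolic.

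We do not prove Conjecture \ref{conj} in full. We prove it under either of two independent hypotheses, one topological and one geometric, and obtain the following restrictions on a counterexample. Throughout, surfaces are connected and orientable. A surface in $E(K)$ is \emph{meridional} if its boundary is a non-empty union of meridians. The \emph{area} of a cusp is the area of the boundary of its maximal horoball neighborhood, the other cusps being ignored.

\begin{thm}\label{thm:main}
There is a universal constant $C$ for which the following hold.
\begin{enumerate}
\item[(a)] If a non-trivial knot has no parabolic representation, then its exterior contains a closed or meridional essential surface of negative Euler characteristic.
\item[(b)] If Conjecture \ref{conj} is false, then it is false for a knot all of whose JSJ pieces are hyperbolic. Moreover, this knot has a piece, adjacent to $n$ JSJ tori say, such that at one of these tori both cusps have area less than $Cn$.
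\end{enumerate}
\end{thm}

\begin{rmk}
The closest result to (a) that we know is that of Boileau, Boyer, Reid and Wang \cite[Proposition 2.4]{BBRW}, who use Culler--Shalen theory to find parabolic characters on the character curves of small knots. That argument stops at an ideal point dual to an essential torus. We show that a parabolic representation can be recovered from such an ideal point.
\end{rmk}

\subsection{Main results}

Let $M$ be a compact connected oriented $3$-manifold, cut along a non-empty family of tori into \emph{pieces} whose interiors are hyperbolic of finite volume. We write $V(M)$ for the sum of the volumes of the pieces. It equals $v_3\|M\|$, where $\|M\|$ is the simplicial volume and $v_3$ is the volume of the regular ideal tetrahedron \cite{So,Th}.

Each cutting torus $T$ gets a flat metric of area one from each of its two sides. Let $\ell_+$ and $\ell_-$ be the systoles of these metrics, and let $d$ be their distance in the Teichm\"uller space of $T$, identified with the hyperbolic plane of curvature $-1$. We put
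\[
\delta_T=\min\{\ell_+,\ \ell_-,\ e^{-d/4}\}.
\]
Thus $\delta_T$ is small if either cusp is thin, or if the two shapes are far apart.

\begin{thm}\label{thm:glue}
There are universal constants $\varepsilon,C_0>0$ with the following property. Suppose that $\sum\delta_T^2\le\varepsilon$ for each piece of $M$, where the sum runs over the boundary tori of the piece that are not in $\partial M$. Then there is a representation $\rho:\pi_1(M)\to\psl$ which is faithful and parabolic on each component of $\partial M$, has a loxodromic element in its image, and satisfies
\[
V(M)-C_0\sum_T\delta_T^2\ \le\ \vol(\rho)\ \le\ V(M).
\]
Here the sum runs over all cutting tori.
\end{thm}

The constants do not depend on the pieces or on their numbers of cusps. The theorem is a counterpart, for gluing, of the universal Dehn filling theorem of Hodgson and Kerckhoff \cite{HK}, on which the proof relies. Note that $M$ may be closed and that no cover of $M$ is taken. For comparison, Derbez, Liu and Wang \cite{DLW} proved that a closed manifold with a hyperbolic piece has a finite cover with a representation of positive volume, and that in general the cover is needed. Constructing representations of satellites by matching peripheral eigenvalues is standard; see for instance \cite{BC}. The point here is to prove that a match exists.

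Theorem \ref{thm:glue} has the following consequence for knots.

\begin{thm}\label{thm:knot}
Let $K$ be a satellite knot all of whose JSJ pieces are hyperbolic. For a JSJ torus $T$, let $a_T$ be the area of the cusp on the side of $T$ away from $K$. Suppose that $\sum 1/a_T\le 1/C$ for each piece, the sum being over the adjacent JSJ tori. Then $K$ has a parabolic representation $\rho$ with
\[
\vol(\rho)\ \ge\ V(E(K))-C\sum_T 1/a_T .
\]
\end{thm}

By \cite{CYZ}, this representation is induced by a non-degenerate solution of the Hikami--Inoue equations of any braid presentation of $K$ whose length has the appropriate parity.

\subsection{Organization of the paper}

In Section \ref{sec:hds}, we recall the results of Hodgson and Kerckhoff and derive a uniform estimate for each individual cusp. Section \ref{sec:glue} contains the proof of Theorem \ref{thm:glue}. In Section \ref{sec:sat}, we apply it to knots and prove Theorems \ref{thm:knot} and \ref{thm:main}(b). In Section \ref{sec:ideal}, we study ideal points dual to tori and prove Theorem \ref{thm:main}(a).

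\section{Hyperbolic Dehn surgery space}\label{sec:hds}

Let $X$ be a compact oriented $3$-manifold with boundary tori $T_1,\dots,T_n$ whose interior is hyperbolic of finite volume.

\subsection{Complex lengths}

For an oriented torus $T$ and $\varphi\in H^1(T;\C)$, let
\[
A(\varphi)=\operatorname{Im}\big(\overline{\varphi(\alpha)}\,\varphi(\beta)\big),
\]
where $(\alpha,\beta)$ is any positive basis of $H_1(T;\Z)$. The translations of the $j$-th cusp define a class $\omega_j\in H^1(T_j;\C)$. We use the convention for the boundary orientation in which $A(\omega_j)>0$, and we scale $\omega_j$ so that $A(\omega_j)=1$. Then $|\omega_j(c)|$ is the length of $c\in H_1(T_j;\R)$ in the flat metric of area one, and
\begin{equation}\label{eq:A}
A(z\omega_j+w\overline\omega_j)=|z|^2-|w|^2 .
\end{equation}
We record a generalized Dehn surgery coefficient $c_j\in H_1(T_j;\R)\cup\{\infty\}$ by the complex number $\zeta_j=2\pi i/\omega_j(c_j)$, which is $0$ for $c_j=\infty$. We write $|\zeta|$ for the Euclidean norm of $\zeta=(\zeta_1,\dots,\zeta_n)$.

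\begin{thm}[Hodgson--Kerckhoff {\cite[Theorems 1.2, 1.3 and 5.12]{HK}}]\label{thm:HK}
There are universal constants $r>0$ and $\kappa\ge1$ with the following property. For $\zeta$ in a neighborhood of the ball $B=\{|\zeta|\le r\}$ there are hyperbolic structures $X(\zeta)$ on the interior of $X$ and complex lengths $\Lc_j(\zeta)\in H^1(T_j;\C)$, depending continuously on $\zeta$, such that $X(0)$ is complete and the following hold.
\begin{enumerate}
\item[(i)] If $\zeta_j=0$, then $T_j$ is a cusp and $\Lc_j=0$. Otherwise $\Lc_j(c_j)=2\pi i$ and $A(\Lc_j)>0$, and the holonomy on $\pi_1(T_j)$ is conjugate to $\gamma\mapsto\pm\operatorname{diag}(e^{\Lc_j(\gamma)/2},e^{-\Lc_j(\gamma)/2})$.
\item[(ii)] The coefficients $\zeta$ are local parameters on the deformation space of hyperbolic structures with a chosen fixed point for each boundary torus. This is a complex manifold of dimension $n$ on which the $\Lc_j$ are holomorphic.
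\item[(iii)] We have $\kappa^{-1}|\zeta|^2\le\sum_jA(\Lc_j)\le\kappa|\zeta|^2$ and $0\le\vol X(0)-\vol X(\zeta)\le\kappa|\zeta|^2$.
\end{enumerate}
\end{thm}

In the language of \cite{HK}, $2\pi/|\zeta|$ is the normalized length and $\sum_j A(\Lc_j)$ is the total visual area. Any $r<2\pi/7.5832$ will do, and (iii) is a weak form of the explicit bounds given there. The structure $X(\zeta)$ is obtained by lifting the segment from $0$ to $\zeta$, so its continuity follows from the local parametrization. We give $B$ the complex structure provided by (ii). The functions $\zeta_j$ are in general not holomorphic for it.

Write $\Lc_j=z_j\omega_j+w_j\overline\omega_j$. By \eqref{eq:A} and (i), the function $F_j=w_j/z_j$ has modulus less than one off the hypersurface $\{z_j=0\}=\{\zeta_j=0\}$. It therefore extends holomorphically, with $|F_j|\le1$. By Neumann and Zagier \cite{NZ}, the $z_j$ are holomorphic coordinates near $0$, and $F_j$ is an even function of them which vanishes at $0$. In particular,
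\begin{equation}\label{eq:NZ}
F_j=O(|z|^2)\quad\text{as }\zeta\to0 ,
\end{equation}
with a constant that may depend on $X$.

\subsection{A uniform estimate for each cusp}

Theorem \ref{thm:HK}(iii) bounds only a sum over the cusps, whereas gluing requires control of each cusp. We obtain this from a Schwarz lemma. Its proof is a case of the maximum principle for $q$-plurisubharmonic functions \cite{HM}, which we carry out directly.

\begin{lem}\label{lem:schwarz}
We have $|F_i|\le\kappa|\zeta|/r$ on $B$ for every $i$.
\end{lem}

\begin{proof}
Put $A_j=A(\Lc_j)$ and $a=r^2/\kappa$. Let $a_1,\dots,a_n$ be positive numbers with sum $a$, and let $m=\max_jA_j/a_j$. We claim that
\begin{equation}\label{eq:max}
|F_i|^2\le m\quad\text{on }B.
\end{equation}
The function $h=|F_i|^2/m$ is continuous on $B\setminus\{0\}$, and by \eqref{eq:NZ} it extends continuously by $h(0)=0$. On $\partial B$ we have $\sum_j A_j\ge a$, so $m\ge1$ and $h\le1$. Suppose that the maximum of $h$ exceeds $1$. It is then attained on a compact set $Z$ which avoids $0$ and $\partial B$. Choose $p\in Z$ at which $\sum_j(|z_j|^2+|w_j|^2)$ is largest.

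Let $f_j=F_j(p)$ if $z_j(p)\ne0$, and $f_j=0$ otherwise. The holomorphic functions
\[
g_j=\frac{z_j-\overline{f_j}\,w_j}{\sqrt{1-|f_j|^2}}
\qquad\text{satisfy}\qquad
|g_j|^2-A_j=\frac{|w_j-f_jz_j|^2}{1-|f_j|^2}.
\]
Hence $A_j\le|g_j|^2$, with equality at $p$. Pick $l$ with $g_l(p)\ne0$. The $n-1$ equations
\[
g_l(p)\,g_j=g_j(p)\,g_l\qquad(j\ne l)
\]
define an analytic set of positive dimension at $p$. Let $\Delta$ be a small non-constant holomorphic disc in this set, centered at $p$. On $\Delta$ we have $m\le m(p)\,|g_l/g_l(p)|^2$, and so
\[
h(p)\ \ge\ h\ \ge\ h(p)\,|G|^2,\qquad G=\frac{F_i\,g_l(p)}{F_i(p)\,g_l}.
\]
Since $G(p)=1$, the maximum principle gives $G\equiv1$. Thus $\Delta\subset Z$. By the choice of $p$ and the maximum principle again, all $z_j$ and $w_j$ are constant on $\Delta$. But the $\Lc_j$ determine $\zeta$ by (i), so $\Delta$ is constant. This contradiction proves \eqref{eq:max}.

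Now fix a point where all $A_j$ are positive, and take the $a_j$ proportional to the values of the $A_j$ there. At this point \eqref{eq:max} reads $|F_i|^2\le\sum_jA_j/a\le\kappa^2|\zeta|^2/r^2$. Such points are dense in $B$, so the lemma follows.
\end{proof}

\begin{prop}\label{prop:linear}
Let $r_1=r/(12\kappa)$. If $|\zeta|\le r_1$, then for every $j$ we have
\[
\Lc_j-\zeta_j\omega_j=e\,\omega_j+e'\,\overline\omega_j\quad\text{with}\quad|e|,|e'|\le|\zeta_j|/6 .
\]
\end{prop}

\begin{proof}
We may assume that $\zeta_j\ne0$. Dividing $\Lc_j(c_j)=2\pi i$ by $\omega_j(c_j)$ gives $z_j+\eta w_j=\zeta_j$ with $|\eta|=1$. Hence $|e|=|e'|=|w_j|$. Lemma \ref{lem:schwarz} gives $|w_j|\le|z_j|/12\le(|\zeta_j|+|w_j|)/12$, so $|w_j|\le|\zeta_j|/11$.
\end{proof}

\section{Gluing along tori}\label{sec:glue}

The complex lengths on the two sides of a torus cannot be equal and non-zero, since the form $A$ has opposite signs on them. For the holonomies to agree, however, it is enough that they differ by $2\pi i$ times an integral class. We look for a solution in which this class is non-zero but small in a suitable norm.

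\subsection{A norm on the cohomology of a torus}

Let $T$ be a cutting torus of $M$, and let $\omega_+,\omega_-\in H^1(T;\C)$ be the normalized classes of the two adjacent cusps. The two sides induce opposite orientations on $T$. By \eqref{eq:A} we therefore have
\begin{equation}\label{eq:omega}
\omega_-=a\,\omega_++b\,\overline\omega_+,\qquad|a|=\sinh(d/2),\quad|b|=\cosh(d/2),
\end{equation}
and similarly with the signs interchanged. In particular $\omega_+$ and $\omega_-$ form a basis of $H^1(T;\C)$. We define
\[
\|x\,\omega_++y\,\omega_-\|=|x|+|y| .
\]
It follows from \eqref{eq:omega} that
\begin{equation}\label{eq:conj}
\|\overline\omega_\pm\|=(|a|+1)/|b|\le2 .
\end{equation}

\begin{lem}\label{lem:short}
There is a non-zero $k\in H^1(T;\Z)$ with $\|k\|\le2\delta_T$.
\end{lem}

\begin{proof}
Let $k$ be Poincar\'e dual to $s\in H_1(T;\Z)$, and put $L_\pm=|\omega_\pm(s)|$. The cup products satisfy $|k\cup\omega_\pm|=L_\pm$ and $|\omega_+\cup\omega_-|=2|b|$. Hence
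\[
\|k\|=\frac{L_++L_-}{2\cosh(d/2)}.
\]
By \eqref{eq:omega} we have $L_\mp\le e^{d/2}L_\pm$, so $\|k\|\le2\min\{L_+,L_-\}$. This gives the bounds $2\ell_+$ and $2\ell_-$.

The quadratic form $L_+^2+L_-^2$ on $H_1(T;\Z)$ has determinant $(1+e^d)(1+e^{-d})=4\cosh^2(d/2)$. By Hermite's bound it is at most $(4/\sqrt3)\cosh(d/2)$ at some $s\ne0$. For this $s$ we get $\|k\|^2\le2/(\sqrt3\cosh(d/2))\le4e^{-d/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:glue}}

Let $\varepsilon=(r_1/8\pi)^2$ and $C_0=64\pi^2\kappa$. Choose $k_T$ as in Lemma \ref{lem:short} for each cutting torus, and consider the compact convex set
\[
\Omega=\prod_T\big\{\xi_T\in H^1(T;\C):\|\xi_T\|\le4\pi\|k_T\|\big\}.
\]
Given $\xi\in\Omega$, write $\xi_T=\zeta_+\omega_+-\zeta_-\omega_-$. We use $\zeta_+$ and $\zeta_-$ as surgery coefficients on the two sides of $T$, and the coefficient $0$ on $\partial M$. Since $|\zeta_+|+|\zeta_-|\le8\pi\delta_T$, the hypothesis shows that $|\zeta|\le r_1$ for every piece. We thus obtain a structure on each piece, and complex lengths $\Lc_T^\pm$ on the two sides of $T$ which depend continuously on $\xi$. Proposition \ref{prop:linear} and \eqref{eq:conj} give
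\[
\big\|\xi_T-(\Lc_T^+-\Lc_T^-)\big\|\le\Big(\frac16+\frac26\Big)\big(|\zeta_+|+|\zeta_-|\big)=\frac12\|\xi_T\| .
\]
Therefore the continuous map
\[
\xi\longmapsto\big(2\pi i\,k_T+\xi_T-(\Lc_T^+-\Lc_T^-)\big)_T
\]
sends $\Omega$ to itself. By Brouwer's theorem it has a fixed point, and there
\begin{equation}\label{eq:match}
\Lc_T^+-\Lc_T^-=2\pi i\,k_T\qquad\text{for all }T.
\end{equation}

Neither $\Lc_T^+$ nor $\Lc_T^-$ vanishes. Indeed, if one of them did, the other would be non-zero and purely imaginary. The form $A$ would vanish on it, contrary to Theorem \ref{thm:HK}(i). So both holonomies on $\pi_1(T)$ are diagonalizable, and by \eqref{eq:match} they are conjugate. They contain loxodromic elements, because $A(\Lc_T^\pm)\ne0$. Since $\pi_1(M)$ is the fundamental group of the corresponding graph of groups, suitable conjugates of the holonomies of the pieces combine to a representation $\rho:\pi_1(M)\to\psl$. Each component of $\partial M$ is still a cusp, so $\rho$ is faithful and parabolic there.

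The volume of $\rho$ can be computed from any piecewise smooth equivariant map $\widetilde M\to\mathbb H^3$ that is standard in the cusps \cite{Fr}. On each piece we take the developing map of $X(\zeta)$. It extends over each adjacent cutting torus $T$, and sends the universal cover of $T$ to the axis of $\rho(\pi_1(T))$. On a collar $T\times I$ we interpolate along this axis between the maps from the two sides, which contributes no volume. Hence $\vol(\rho)$ is the sum of the volumes of the structures $X(\zeta)$. Theorem \ref{thm:HK}(iii) now gives
\[
0\le V(M)-\vol(\rho)\le\kappa\sum_T\|\xi_T\|^2\le C_0\sum_T\delta_T^2 .
\]
This completes the proof. \qed

\section{Satellite knots}\label{sec:sat}

\subsection{Companions}\label{sec:comp}

We recall some standard facts, for which we refer to \cite{Bu}. An incompressible torus $T\subset E(K)$ bounds the exterior $E_T\subset E(K)$ of a non-trivial knot. We denote its meridian and longitude by $\mu_T$ and $\lambda_T$, and we let $Y_T$ be the closure of $E(K)\setminus E_T$. The group $H_1(Y_T)$ has basis $\mu_K,\lambda_T$, and in this group $\mu_T=w\mu_K$, where $w$ is the \emph{winding number} of $T$. Every JSJ piece of $E(K)$ is hyperbolic, a torus knot exterior, a cable space or a composing space.

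Suppose that $E_{T_1},\dots,E_{T_n}$ are disjoint. Then the closure of their complement in $E(K)$ is the exterior of a link $K_0\cup U_1\cup\dots\cup U_n$ in which the $U_i$ form an unlink. The meridian of $K_0$ is $\mu_K$. The meridian and the longitude of $U_i$ are $\lambda_{T_i}$ and $\mu_{T_i}$, respectively.

\begin{lem}\label{lem:wind}
If $T$ has non-zero winding number and $E_T$ has a parabolic representation, then so does $K$.
\end{lem}

\begin{proof}
We may assume that $\pi_1(T)$ maps into the group $P\cong\C$ of upper triangular unipotent matrices. Since $H_1(T;\mathbb Q)\to H_1(Y_T;\mathbb Q)$ is an isomorphism, this homomorphism extends to $\pi_1(Y_T)\to P$. The extension is non-trivial on $\mu_K$, as $\mu_T=w\mu_K$.
\end{proof}

\begin{lem}\label{lem:cable}
Let $J$ be a non-trivial torus knot or a cable knot, and let $f$ be the fiber slope on $\partial E(J)$. For every $g\in\psl$ there is a representation of $\pi_1(E(J))$ that kills $f$ and sends the meridian to $g$.
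\end{lem}

\begin{proof}
We may assume that $g\ne1$. Write $J$ as the $(p,q)$-cable of a knot $J_0$, with winding number $p\ge2$. Here $J_0$ may be trivial, in which case $|q|\ge2$. Killing the fiber gives the group $\Z/p*Q$, where $Q$ is the fundamental group of $q/p$-surgery on $J_0$. The meridian maps to $xy$, where $x$ generates $\Z/p$ and $y\in Q$ is the core of the surgery.

There is a non-trivial homomorphism $Q\to\mathrm{PSU}(2)$. For $|q|\ge2$ we can take an abelian one. For $|q|=1$ the knot $J_0$ is non-trivial, and one exists because $|q/p|\le2$ \cite{KM}. It does not kill $y$, since $y$ normally generates $Q$. After conjugating it, we can therefore send
\[
x\mapsto\pm\begin{pmatrix}e^{\pi i/p}&1\\0&e^{-\pi i/p}\end{pmatrix},\qquad
y\mapsto\pm\begin{pmatrix}b&0\\t&b^{-1}\end{pmatrix},
\]
where $b^2\ne1$ is fixed and $t\in\C$ is arbitrary. The product of these matrices is never diagonal, and its trace takes every value. So it is conjugate to $g$ for some $t$.
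\end{proof}

Taking $g$ parabolic, we see in particular that non-trivial torus knots have parabolic representations.

\subsection{Proof of Theorem \ref{thm:knot}}\label{sec:proofknot}

Let $C=36\max\{1/\varepsilon,C_0\}$. Let $T$ be a JSJ torus and $X$ the adjacent piece in $E_T$. The Dehn filling $X(\mu_T)$ is either $S^3$ or the exterior of an unlink, so it is not hyperbolic. By the $6$-theorem \cite{Ag,La} and geometrization, $\mu_T$ has length at most $6$ on the maximal cusp of $X$ at $T$. Hence
\begin{equation}\label{eq:six}
\delta_T^2\le36/a_T ,
\end{equation}
and Theorem \ref{thm:glue} applies to $E(K)$. The image of the resulting representation contains a parabolic and a loxodromic element, so it is not abelian. \qed

\subsection{Proof of Theorem \ref{thm:main}(b)}

We order knots lexicographically, first by the simplicial volume of the exterior and then by the number of JSJ tori. The set of volumes of hyperbolic $3$-manifolds is well-ordered \cite{Th}, and hence so is the set of their finite sums. If Conjecture \ref{conj} fails, we can thus choose a smallest counterexample $K$. It is a satellite knot.

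For each JSJ torus $T$, the knot with exterior $E_T$ is smaller than $K$, so it has a parabolic representation. By Lemma \ref{lem:wind}, every JSJ torus has winding number zero. In particular the piece containing $\partial E(K)$ is neither a cable space nor a composing space, so it is hyperbolic.

Let $T$ be a JSJ torus whose adjacent piece $X$ in $Y_T$ is hyperbolic. For $m\in\Z$, filling $Y_T$ along the slope $s=\lambda_T+m\mu_T$ gives the exterior of a knot $K_m\subset S^3$. We make three observations.

\begin{enumerate}
\item[(1)] \emph{Each $K_m$ is smaller than $K$.} For large $N$, the orbifold filling of $X$ along $s$ with cone angle $2\pi/N$ is hyperbolic, of volume less than $\vol X$. It maps onto $X(s)$ with degree one. Passing to a manifold cover of the orbifold, we get $\|X(s)\|<\|X\|$. Simplicial volume is subadditive under gluing along tori, and additive along incompressible ones \cite{Th,So}. So $\|E(K_m)\|<\|E(K)\|$.

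\item[(2)] \emph{$K_0$ is trivial.} Abelianizing $\pi_1(E_T)$ gives a meridian-preserving epimorphism from $\pi_1(E(K))$ to $\pi_1(E(K_0))$. Hence $K_0$ has no parabolic representation, and it is trivial by (1).

\item[(3)] \emph{$K_m$ is non-trivial for $m\ne0$.} By (2), $Y_T$ is the exterior of a knot $U$ in the solid torus $E(K_0)$. This knot does not lie in a ball, since $Y_T$ is irreducible. If $K_m$ were trivial, a non-trivial surgery on $U$ would give a solid torus. By Gabai \cite[Theorem 1.1]{Ga}, $U$ would then be a $0$- or $1$-bridge braid, so $\operatorname{lk}(U,K_0)\ne0$. But this linking number is the winding number of $T$.
\end{enumerate}

We claim that the piece of $E_T$ adjacent to $T$ is hyperbolic. Suppose that it is a composing space. Replacing $E_T$ by the exterior of a prime summand gives a smaller non-trivial knot, whose group is a meridian-preserving quotient of $\pi_1(E(K))$. So $K$ has a parabolic representation. Suppose instead that the piece is a torus knot exterior or a cable space. Its fiber slope is then $\lambda_T+m\mu_T$ with $m\ne0$. By (1) and (3), $K_m$ has a parabolic representation. Its pullback to $\pi_1(Y_T)$ kills the fiber slope, so it extends over $E_T$ by Lemma \ref{lem:cable}. Both cases contradict the choice of $K$, which proves the claim. Working inwards from $\partial E(K)$, we conclude that all pieces are hyperbolic.

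Finally, let $T$ be any JSJ torus, let $X$ be the adjacent piece in $Y_T$, and let $a'_T$ be the area of the cusp of $X$ at $T$. If $X(\lambda_T)$ were hyperbolic, then $E(K_0)$ would be a union of hyperbolic pieces along incompressible tori, contrary to (2). The $6$-theorem thus gives $\delta_T^2\le36/a_T'$, in addition to \eqref{eq:six}. Since $K$ has no parabolic representation, the hypothesis of Theorem \ref{thm:glue} fails for some piece. If this piece is adjacent to $n$ JSJ tori, then one of them has $\delta_T^2>\varepsilon/n$. For this torus both $a_T$ and $a'_T$ are less than $36n/\varepsilon\le Cn$. \qed

\begin{exam}[Satellites of alternating knots]
Let $J$ be a hyperbolic knot with a prime, twist-reduced alternating diagram having $t$ twist regions. Lackenby and Purcell \cite{LP} proved that its cusp area is at least $c(t-2)$ for a universal $c>0$. Let $K$ be a satellite of $J$ whose pattern has hyperbolic exterior $Y$ in the solid torus. If $t\ge2+C/c$, then Theorem \ref{thm:knot} gives a parabolic representation of $K$ with
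\[
\vol(\rho)\ \ge\ \vol E(J)+\vol Y-\frac{C}{c(t-2)} .
\]
Neither the threshold nor the error depends on the pattern. For instance, $K$ may be the untwisted Whitehead double of $J$. Its winding number is zero and its pattern is unknotted, so neither Lemma \ref{lem:wind} nor the epimorphism in (2) provides a parabolic representation.
\end{exam}

\section{Ideal points dual to tori}\label{sec:ideal}

Let $R=\C[[t]]$ and $F=\C((t))$. A representation $\rho:H\to\SL(2,F)$ is \emph{bounded} if it fixes a vertex of the Bruhat--Tits tree, that is, if an element of $\mathrm{GL}(2,F)$ conjugates it into $\SL(2,R)$. Setting $t=0$ in such a conjugate gives a representation $H\to\psl$, which we call a \emph{reduction} of $\rho$. It depends on the vertex. We call $\rho$ \emph{central} if its image lies in $\{\pm I\}$, and we write $g^\circ$ for the traceless part of a matrix $g$.

\subsection{Reductions}

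\begin{lem}\label{lem:red}
Let $\rho:H\to\SL(2,F)$ be bounded and not central. Then $\rho$ has a non-trivial reduction. If $H=\Z^2$, then any two non-trivial reductions are conjugate.
\end{lem}

\begin{proof}
If the reduction at a vertex is trivial, then $H$ fixes all adjacent vertices. So if all reductions were trivial, $H$ would fix the whole tree, and $\rho$ would be central.

Let $H=\Z^2$. Commuting matrices have proportional traceless parts. We can therefore order a basis $\alpha,\beta$ of $H$ so that $\rho(\beta)^\circ=b\,\rho(\alpha)^\circ$ with $b\in R$. The element $b$, the two traces and $\det\rho(\alpha)^\circ$ are unchanged by conjugation. A reduction is non-trivial exactly when $\rho(\alpha)^\circ$ is non-zero modulo $t$. The claim follows, because non-zero traceless complex $2\times2$ matrices with the same determinant are conjugate.
\end{proof}

For the rest of this subsection, let $K$ be a non-trivial knot and let $\mathcal T$ be a finite family of disjoint incompressible tori in $E(K)$ which includes $\partial E(K)$. We fix a representation $\rho:\pi_1(E(K))\to\SL(2,F)$ which is bounded on each piece of $E(K)$ cut along $\mathcal T$.

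For $T\in\mathcal T$, let $X_T$ be the piece of $E_T$ adjacent to $T$, and let $T_1,\dots,T_n$ be its other boundary tori. We abbreviate $\mu_{T_i}$ and $\lambda_{T_i}$ to $\mu_i$ and $\lambda_i$. The next two propositions are proved by induction on the number of pieces in $E_T$, the base case being $n=0$.

\begin{prop}\label{prop:ext}
Every reduction of $\rho|_{\pi_1(X_T)}$ or of $\rho|_{\pi_1(T)}$ extends to a representation $\pi_1(E_T)\to\psl$. Moreover,
\begin{equation}\label{eq:ratio}
\rho(\lambda_T)^\circ\in R\cdot\rho(\mu_T)^\circ .
\end{equation}
\end{prop}

\begin{proof}
A reduction on $X_T$ restricts to a reduction on each $T_i$, and this extends over $E_{T_i}$ by induction. So every reduction on $X_T$ extends over $E_T$.

The remaining claims are clear if $\rho$ is central on $T$. Otherwise, Lemma \ref{lem:red} gives a non-trivial reduction $\sigma$ on $X_T$. As $\sigma$ extends over $E_T$ and $\mu_T$ normally generates $\pi_1(E_T)$, we have $\sigma(\mu_T)\ne1$. By Lemma \ref{lem:red}, every non-trivial reduction on $T$ is conjugate to $\sigma|_{\pi_1(T)}$, so it extends. If \eqref{eq:ratio} failed, we would have $\rho(\mu_T)^\circ\in tR\cdot\rho(\lambda_T)^\circ$, and hence $\sigma(\mu_T)=1$.
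\end{proof}

The representations obtained in this way might be abelian. The following proposition deals with this possibility.

\begin{prop}\label{prop:ab}
Suppose that $\tr\rho(\mu_T)\equiv\pm2$ modulo $t$ and that $E_T$ has no parabolic representation. Then $\rho(\pi_1(E_T))$ is generated by $\rho(\mu_T)$ modulo $\pm I$.
\end{prop}

\begin{proof}
We work modulo $\pm I$ throughout, and write $X=X_T$ and $\mu=\mu_T$. We may assume that $\rho(\mu)\ne I$. Conjugate $\rho$ so that $\rho(\pi_1(X))\subset\SL(2,R)$ and the reduction $\sigma$ is non-trivial. By Proposition \ref{prop:ext}, $\sigma$ extends over $E_T$. Thus $\sigma(\mu)$ is non-trivial, and hence parabolic. By hypothesis the extension is abelian. So we may assume that $\sigma$ takes values in $P$, and we have $\sigma(\lambda_i)=1$ for all $i$.

By Section \ref{sec:comp}, the group $H_1(X)$ is generated by $\mu,\lambda_1,\dots,\lambda_n$. In this group $\mu_i=w_i\mu$, where $w_i$ is the winding number of $T_i$ in $E_T$. If $w_i\ne0$, then $E_{T_i}$ has no parabolic representation by Lemma \ref{lem:wind}. Since $\sigma(\mu_i)\in P$, induction gives
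\begin{equation}\label{eq:ind}
\rho(\pi_1(E_{T_i}))=\langle\rho(\mu_i)\rangle\quad\text{and}\quad\rho(\lambda_i)=I\qquad\text{whenever }w_i\ne0 .
\end{equation}

For $k\ge1$, let $N_k$ be the image of $\pi_1(X)$ in $\SL(2,R/t^k)/\{\pm I\}$. It lies in the preimage of $P$, which is a unipotent algebraic group, so it is nilpotent. A set that generates the abelianization of a nilpotent group generates the group. Hence $N_k$ is generated by the images of $\mu,\lambda_1,\dots,\lambda_n$.

We claim that $\rho(\lambda_i)=I$ for all $i$. If not, there is $k\ge1$ such that
\[
\rho(\lambda_i)\equiv I+t^kB_i\pmod{t^{k+1}},
\]
where the $B_i\in\mathfrak{sl}_2(\C)$ are not all zero. Let $D$ be the nilpotent operator $\Ad\sigma(\mu)-1$, and let $W\ne0$ be the smallest $D$-invariant subspace containing the $B_i$. The group $I+t^kDW$ is normalized by $N_{k+1}$, and the generators of $N_{k+1}$ commute modulo it. So it contains the commutator subgroup of $N_{k+1}$.

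Suppose that $B_i\ne0$. Then $w_i=0$ by \eqref{eq:ind}, so $\mu_i$ is null-homologous in $X$. It follows that
\[
\rho(\mu_i)\equiv I+t^kB_i'\pmod{t^{k+1}}\quad\text{with }B_i'\in DW .
\]
By \eqref{eq:ratio} for $T_i$, the matrix $B_i$ is a multiple of $B_i'$. Thus all the $B_i$ lie in $DW$, and $W=DW$. This is impossible, as $D$ is nilpotent, and the claim is proved.

Now every $N_k$ is cyclic. Hence $\rho(\pi_1(X))$ is abelian, and so it is generated by $\rho(\mu)$. If $w_i=0$, then $\rho(\mu_i)=I$, and $\rho$ is trivial on $\pi_1(E_{T_i})$. Together with \eqref{eq:ind}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Let $K$ be a non-trivial knot with no parabolic representation. A prime summand of $K$ has none either, because its group is a meridian-preserving quotient of that of $K$. A surface of the required kind in the exterior of the summand can be isotoped off the decomposing annulus, and it is then essential in $E(K)$. So we may assume that $K$ is prime. Then $E(K)$ has no essential meridional annulus. Suppose, for a contradiction, that the required surface does not exist. Then every closed or meridional essential surface in $E(K)$ is a torus.

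By \cite{DG,BZ}, the $A$-polynomial of $K$ has a factor other than the one coming from the reducible representations. Hence there is an irreducible curve of $\SL(2,\C)$-characters of $\pi_1(E(K))$ whose general point is irreducible and whose restriction to $\partial E(K)$ is not constant. Choose a point $x$ of its smooth projective model as follows. If $\tr\mu_K$ is not constant, let $x$ be a point where it equals $2$. If it is constant, let $x$ be a pole of the trace of some peripheral element.

The tautological representation of the curve is defined over a finite extension of its function field. Completing at a place over $x$, we obtain an absolutely irreducible representation
\[
\rho:\pi_1(E(K))\to\SL(2,F)
\]
such that $\rho(\mu_K)$ fixes a vertex of the tree. By Culler--Shalen theory (see \cite{CS} and \cite[\S1.3]{CGLS}), there is a family of disjoint essential surfaces in $E(K)$, each closed or meridional, such that $\rho$ is bounded on every complementary piece. The family is empty if $\rho$ is bounded. By our assumption it consists of tori.

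In particular $\rho$ is bounded on $\partial E(K)$. This rules out the second choice of $x$, so $\tr\rho(\mu_K)\equiv2$ modulo $t$. Proposition \ref{prop:ab}, applied to $T=\partial E(K)$, shows that the image of $\rho$ is cyclic modulo $\pm I$. This contradicts the irreducibility of $\rho$. \qed

\begin{rmk}
At an ideal point dual to a surface of negative Euler characteristic, the reductions on the two sides restrict to reducible representations of the surface group. These need not be conjugate, so there is no analogue of the second part of Lemma \ref{lem:red}. This is why the argument does not prove Conjecture \ref{conj} in general. For example, we cannot decide the conjecture for the untwisted Whitehead double of an arbitrary hyperbolic knot of small cusp area.
\end{rmk}

\end{document}
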